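# Conservation laws, thermal photons and the equilibration time in heavy-ion collisions

Claude

*Autonomous unpublished manuscript*

## Abstract

Limits on the equilibration time $\tau_0$ from thermal photon emission have so far relied on specific models of the fireball expansion. In this work, we derive limits which hold for arbitrary transverse flow and arbitrary density profiles. We show that, at given entropy and transverse area, no expansion produces a smaller weighted yield of hard photons than uniform Bjorken flow. This gives an optimal lower limit on $\tau_0$ in closed form. We further find an exact sum rule which ties the second transverse momentum moment of the thermal photons to the virial of the hadrons at freeze-out. For a conformal plasma, it measures a mean temperature free of any blue shift. For QCD matter, it places a ceiling on the thermal yield, and an upper limit on $\tau_0$ follows whenever the data exceed the ceiling for late equilibration. We give estimates for the WA98 and PHENIX measurements.

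## 1 Introduction

The matter created in an ultrarelativistic heavy-ion collision is diluted rapidly by its longitudinal expansion. For given entropy, the earlier it equilibrates, the hotter it is at that moment. Photons escape without rescattering, and their emission rate rises steeply with temperature, so their spectrum carries information on the equilibration time $\tau_0$ [1, 2].

Two effects obscure this information. Prompt and pre-equilibrium photons populate the same momenta as thermal ones. In addition, transverse flow shifts the spectrum, so that cool, fast matter resembles hot matter at rest [3].

Renk [4] fixed a homogeneous, cylindrical fireball by hadronic observables and obtained $0.5\ \mathrm{fm}/c<\tau_0<3\ \mathrm{fm}/c$ from the WA98 data [5]. Later analytic work has treated expansions without transverse flow [6, 7] and Gubser flow [8]. More general flows have been studied numerically [3, 9]. In each case the conclusion refers to the evolution which was chosen.

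In this work, we replace the evolution model by conservation laws. Entropy and causality bound the thermal radiation from below, Eq. (16). Momentum conservation gives a sum rule, Eq. (19), and with it a bound from above, Eq. (22). The two bounds limit $\tau_0$ from opposite sides. They apply to all transverse flows at once, including fluctuating ones and those with shocks.

This paper is organized as follows. We first discuss the emission rate and derive an exact representation of the effect of flow. We then list what is assumed about the fireball. Next we derive the two bounds and confront them with data, and we close with a comparison to other approaches.

## 2 The thermal photon emission rate

### 2.1 The QGP contribution

In local equilibrium, the rate $R=k^0\,dN/d^4x\,d^3k$ depends on the photon momentum only through its energy $\omega$ in the rest frame of the matter. The leading order result [10] for a quark-gluon plasma (QGP) with three flavours is

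$$R=T^2\,r(\omega/T),\qquad r(x)=r_1\frac{L(x)}{e^x+1},\qquad r_1=\frac{2\alpha\alpha_s}{3\pi^2},\tag{1}$$

with the parametrization

$$L(x)=\frac12\ln\frac{3x}{2\pi\alpha_s}+\frac{0.041}{x}-0.3615+1.01\,e^{-1.35x}+\sqrt{\frac32}\left[\frac{0.548\ln(12.28+1/x)}{x^{3/2}}+\frac{0.133\,x}{\sqrt{1+x/16.27}}\right].$$

The general bounds below do not depend on this form of $r(x)$. For numerical estimates we take $\alpha_s=0.3$, so that $r_1=1.48\times10^{-4}$. Since $L(6.5)=1.81$ and $L$ increases from there on,

$$r(x)\ge r_0\,e^{-x}\quad\text{for }x\ge6.5,\qquad r_0=1.8\,r_1 .\tag{2}$$

For $2\le x\le7$, the function $0.85\,r_1e^{-0.88x}$ reproduces $r(x)$ to 5%.

### 2.2 The hadronic contribution

No parametrization of the hadronic rate is needed. For the lower limit on $\tau_0$ we only require

$$R\ge\theta^2\,r(\omega/\theta),\qquad \theta=(s/\hat s)^{1/3},\tag{3}$$

where $s$ is the entropy density and $\hat s$ a constant. As $r$ is decreasing, this holds wherever Eq. (1) applies and $s\le\hat sT^3$. We use $\hat s=17$, which covers the lattice equation of state [11] for the temperatures of interest.

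In hadronic matter, Eq. (3) is a weak condition. At $T=150$ MeV, it only asks for more radiation than Eq. (1) gives at about 100 MeV.

### 2.3 Emission from moving matter

Consider a volume element with four-velocity $(\gamma\cosh Y,\ \mathbf u,\ \gamma\sinh Y)$, where $\mathbf u$ is transverse and $\gamma^2=1+u^2$. We write $k$ for the transverse momentum of the photon. Integrated over rapidity and averaged over azimuth, the emission per four-volume and per $d^2k$ is

$$n(k)=\int dy\int_0^{2\pi}\frac{d\phi}{2\pi}\,R\big(k[\gamma\cosh y-u\cos\phi]\big).\tag{4}$$

This does not depend on $Y$. Let $n_0(k)$ be the same quantity for $u=0$. For any rate,

$$n(k)=\int_0^{2\pi}\frac{d\phi}{2\pi}\,n_0(\lambda k),\qquad \lambda^2=\gamma^2+u^2-2\gamma u\cos\phi .\tag{5}$$

To see this, first take $R=e^{-a\omega}$. The left side is then the blast-wave expression $2K_0(ak\gamma)I_0(aku)$ [12], and the right side is the average of $2K_0(ak\lambda)$ over $\phi$. These agree by Graf's addition theorem [13],

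$$K_0\Big(\sqrt{b^2+c^2-2bc\cos\phi}\Big)=\sum_m K_m(b)I_m(c)\,e^{im\phi}\qquad(b>c).$$

In general, each side of Eq. (5) is the integral of $R(\omega)$ against a positive measure in $\omega$. The two measures have just been shown to have the same Laplace transform for all $a>0$. Hence they coincide, and Eq. (5) holds for every $R$.

Now multiply Eq. (5) by a weight $f(k^2)$, integrate, and substitute $q=\lambda k$. With $z=\lambda^{-2}$ and $d\mu=d\phi/(2\pi\lambda^2)$,

$$\int d^2k\,n(k)\,f(k^2)=\int d\mu\int d^2q\,n_0(q)\,f(zq^2).\tag{6}$$

Write $\lambda^2=b-c\cos\phi$. Then $b=1+2u^2$ and $b^2-c^2=1$, so that

$$\int d\mu=(b^2-c^2)^{-1/2}=1,\qquad \int z\,d\mu=b\,(b^2-c^2)^{-3/2}=1+2u^2.\tag{7}$$

Thus transverse flow multiplies $k^2$ by a random factor which is independent of the emitted momentum and has the mean value $1+2u^2$.

### 2.4 The integrated rate

We assume boost invariance, so that $dN/d^2k\,dy=\int\tau\,d\tau\,d^2x\;n(k)$. All extensive quantities are understood per unit rapidity. We use three integrals of the thermal spectrum,

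$$F(k_0)=\int d^2k\,\frac{dN}{d^2k\,dy}\,(k^2-k_0^2)_+,\qquad M=F(0),\qquad N(k_0)=\int_{k>k_0}\!d^2k\,\frac{dN}{d^2k\,dy},$$

where $(a)_+=\max(a,0)$. For the second moment $M$, Eqs. (6) and (7) give

$$M=\int d^4x\;Q(T)\,(1+2u^2),\qquad Q=\int d^2q\,q^2n_0(q)=\frac{8\pi}{3}\int_0^\infty d\omega\,\omega^3R .\tag{8}$$

Soft photons are hard to measure, but $M$ can be bounded from below without them. Let $N_0(q)$ be the rate at which matter at rest emits photons with transverse momentum above $q$. Let $\chi$ be the largest value of $q^2N_0(q)/Q$ over $q$ and over the temperatures present. By Eq. (6), a moving element emits above $k_0$ at the rate

$$\int d\mu\,N_0(k_0/\sqrt z)\le\frac{\chi Q}{k_0^2}\int z\,d\mu .$$

Integrating over the fireball,

$$N(k_0)\le\chi\,M/k_0^2 .\tag{9}$$

For an exponential rate of any slope, $\chi=\max_x x^3K_1(x)/4=0.29$. The exponential approximation to Eq. (1) therefore gives $\chi\approx0.3$, and it gives $Q\approx0.0105\,T^6$.

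## 3 The fireball evolution

For $\tau\ge\tau_0$ we assume local equilibrium, with energy density $\epsilon$, pressure $P$ and enthalpy density $w=\epsilon+P$. We assume $\epsilon\ge3P$, as found on the lattice [11]. The transverse profile and the flow field are left free. Only the following balance laws are used.

The first concerns the entropy. Suppose that for $\tau_0\le\tau\le\tau_1$, a transverse region of area $A$ in which Eq. (3) holds contains at least the entropy $S$,

$$\tau\int_A d^2x\;\gamma s\ \ge\ S .\tag{10}$$

By causality, one may take the overlap zone of the nuclei, enlarged by the distance $\tau_1$ in every direction. For an isentropic expansion, $S$ then follows from the hadron multiplicity. Entropy which is produced later must be subtracted.

The second concerns the transverse momentum. Conservation of $T^{\mu\nu}$ implies

$$\partial_\mu\big(T^{\mu x}x+T^{\mu y}y\big)=T^{xx}+T^{yy}\equiv\Theta ,\qquad \Theta=2P+w\,u^2\quad(\tau\ge\tau_0).\tag{11}$$

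We integrate over the four-volume between $\tau_0$ and the freeze-out surface. The fluxes through the two ends of the rapidity interval cancel, and we obtain the virial theorem

$$\int d^4x\;\Theta=V_f-V_0,\qquad V_f=\sum_{\rm hadrons}\mathbf x_T\cdot\mathbf p_T .\tag{12}$$

Here $\mathbf x_T$ is the point at which a hadron decouples, and $V_0$ is the virial at $\tau_0$. The quantity $V_f$ is fixed by a freeze-out analysis of spectra and HBT radii, which is the same kind of input as in [4].

The incoming nuclei carry no virial, so $V_0$ equals the integral of $\Theta$ over the pre-equilibrium stage. For a parton gas, $\Theta\ge0$. For classical gluon fields, $\Theta=E_z^2+B_z^2\ge0$. We therefore take $V_0\ge0$.

The third concerns the energy $E(\tau)=\tau\int d^2x\,(\epsilon+wu^2)$. It decreases through longitudinal work, $dE/d\tau=-\int d^2x\,P$, and through freeze-out. Since $2P\le\epsilon$,

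$$\tau\int d^2x\;\Theta\le E(\tau)\le E(\tau_0).\tag{13}$$

## 4 Results

### 4.1 The lower limit

Flow has two competing effects. It hardens the radiation, but at fixed $\gamma s$ in Eq. (10) it also lowers the temperature. We show that for the observable $F$, the first effect always wins.

Let $\nu(\xi)=\int dy\,r(\xi\cosh y)$ and define

$$\Phi(s)=\theta^4\int d^2\xi\;\nu(\xi)\,\big(\theta^2\xi^2-k_0^2\big)_+ .\tag{14}$$

This is the contribution to $F$ per four-volume from matter at rest which saturates Eq. (3). Let $G$ be the actual contribution of a moving element. Then

$$\begin{aligned}
G&\ge\int d^2q\;n_0(q)\,\big((1+2u^2)\,q^2-k_0^2\big)_+\\
&\ge\theta^4\int d^2\xi\;\nu(\xi)\,\big(\gamma^2\theta^2\xi^2-k_0^2\big)_+\\
&=(\gamma^{1/3}\theta)^4\int d^2\xi\;\nu(\xi)\,\big((\gamma^{1/3}\theta)^2\xi^2-\gamma^{-4/3}k_0^2\big)_+\ \ge\ \Phi(\gamma s).
\end{aligned}\tag{15}$$

The first line is Jensen's inequality for the probability measure $\mu$ in Eq. (6). The second uses Eq. (3) and $1+2u^2\ge\gamma^2$. The last step uses $\gamma\ge1$.

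As a function of $s$, the integrand of $\Phi$ has the form $(as^2-bs^{4/3})_+$ with $a,b\ge0$. Where it is positive, $a>bs^{-2/3}$, so its second derivative $2a-\frac49bs^{-2/3}$ is positive as well. It joins zero with positive slope. Hence $\Phi$ is convex and increasing.

We now apply Jensen's inequality to the average over the area $A$ and use Eq. (10). The result is

$$\boxed{\;F(k_0)\ \ge\ A\int_{\tau_0}^{\tau_1}\tau\,d\tau\;\Phi\!\left(\frac{S}{A\tau}\right).\;}\tag{16}$$

The right side grows as $\tau_0$ decreases. All other sources only add photons. Thus any upper bound on the measured $F$ is a lower limit on $\tau_0$, whatever the prompt and pre-equilibrium yields may be. Since $A\,\Phi(S/A\tau)$ is jointly convex in $S$ and $A$, their mean values may be used for a centrality class.

Every step is an equality for transversely uniform Bjorken flow [14] with $s=\hat sT^3$ and the rate (1). Therefore no stronger bound follows from these assumptions.

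The growth of the weight with $k$ is essential. For $\gamma\to\infty$ at fixed $\gamma s$, the number of photons emitted at the rate (3) falls as $\gamma^{-4/3}$. The yield in a single momentum bin consequently has no positive lower bound valid for all flows.

For $k_0/\theta\ge6.5$ we may insert Eq. (2). This gives $\Phi\ge8\pi r_0\theta^6x^2K_2(x)$ with $x=k_0/\theta$. The time integral is then elementary,

$$F(k_0)\ge24\pi r_0\,\frac{S^2}{\hat s^2A}\,\big[B(x_0)-B(x_1)\big],\qquad B(x)=xK_1(x)+2K_0(x),\qquad x_i=k_0\Big(\frac{\hat sA\tau_i}{S}\Big)^{1/3}.\tag{17}$$

If the initial entropy per area $\sigma_0(\mathbf x)$ is known and Eq. (3) holds throughout, the bound can be adapted to this profile. Put $a(\mathbf x)=\Phi'(\sigma_0/\tau)$, and let $a_-(\mathbf x)$ be the minimum of $a$ within the distance $\tau-\tau_0$ of $\mathbf x$.

By convexity, $\Phi(\gamma s)\ge\Phi(\sigma_0/\tau)+a\,(\gamma s-\sigma_0/\tau)$. Entropy is not destroyed and moves more slowly than light, so $\tau\int d^2x\,a\,\gamma s\ge\int d^2x\,a_-\sigma_0$. Hence

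$$F(k_0)\ge\int_{\tau_0}^{\tau_1}d\tau\int d^2x\,\Big[\tau\,\Phi(\sigma_0/\tau)-\sigma_0\,(a-a_-)\Big].\tag{18}$$

The first term is the yield obtained by ignoring transverse motion. The second is of first order in the gradients of the profile.

### 4.2 The sum rule

The flow factor $1+2u^2$ in Eq. (8) also appears in the transverse stress. For $w=4P$, Eq. (11) reads $\Theta=2P(1+2u^2)$. The blue shift of the photons can therefore be eliminated in favour of the virial of the hadrons.

Define $\kappa(T)=Q/(2P)$, and let $\langle\cdots\rangle$ denote the average over the thermal four-volume with the positive weight $\Theta$. Combining Eqs. (8) and (12), we find

$$\boxed{\;M=\langle\kappa\,g\rangle\,(V_f-V_0),\qquad g=\frac{2P+4Pu^2}{2P+wu^2},\qquad \frac{4P}{w}\le g\le1 .\;}\tag{19}$$

The ratio of the photon moment to the virial thus lies between $\min(4P\kappa/w)$ and $\max\kappa$. Both limits are equilibrium properties of the matter. The lifetime, the shape and the flow of the fireball have dropped out. For quantities integrated over all rapidities, boost invariance is not needed either.

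In a conformal plasma, $g=1$ and $\kappa=\hat\kappa T^2$ with a constant $\hat\kappa$. Then

$$\langle T^2\rangle=\frac{M}{\hat\kappa\,(V_f-V_0)}\tag{20}$$

holds exactly for every flow. Real photons and hadrons together thus provide a thermometer without a blue shift.

For QCD, we take Eq. (1) and the following rounded lattice values [11].

| $T$ [MeV] | 150 | 200 | 300 | 350 |
|---|---|---|---|---|
| $P/T^4$ | 0.65 | 1.6 | 2.9 | 3.3 |
| $w/T^4$ | 4.8 | 10.5 | 14.8 | 15.7 |
| $\kappa$ [$10^{-4}$ GeV$^2$] | 1.8 | 1.3 | 1.6 | 2.0 |
| $4P\kappa/w$ [$10^{-4}$ GeV$^2$] | 1.0 | 0.8 | 1.3 | 1.6 |

For matter in this range, every evolution gives $M/(V_f-V_0)$ between about $0.8\times10^{-4}$ and $2\times10^{-4}$ GeV$^2$. The hadronic final state thus largely fixes the moment $M$. This is in line with the weak dependence of the soft spectrum on $\tau_0$ observed in [4].

### 4.3 The upper limit

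Choose $T_*$ and $\kappa_*$ such that

$$\kappa(T)\le\kappa_*\max\big(1,\ T^2/T_*^2\big)\tag{21}$$

during the thermal stage. For the rate (1) with $\kappa_*\ge\kappa(T_*)$, this is automatic above $T_*$, because $P/T^4$ increases.

To connect temperature with time we need one further assumption. We require $s\le\sigma/\tau$, where $\sigma$ is the peak initial entropy per area. In other words, no matter is compressed beyond the Bjorken evolution of the densest spot.

Put $\tau_*=\sigma/s(T_*)$. Since $s/T^3$ increases with $T$, we have $T\le T_*(\tau_*/\tau)^{1/3}$ for $\tau<\tau_*$, and $T\le T_*$ afterwards. Using $g\le1$, $V_0\ge0$ and Eq. (13) in Eq. (19), we obtain for $\tau_0<\tau_*$

$$M\le\kappa_*V_f+\kappa_*E(\tau_0)\int_{\tau_0}^{\tau_*}d\tau\,\Big[(\tau_*/\tau)^{2/3}-1\Big].$$

With $t=(\tau_0/\tau_*)^{1/3}$, the integral equals $\tau_*(2-3t+t^3)$.

Neglecting the baryon chemical potential, $\epsilon+wu^2\le\gamma^2Ts$. Hence $E(\tau_0)\le\gamma_0ST_*/t$. Here $\gamma_0$ is the largest initial transverse Lorentz factor, and $S$ now denotes the final entropy. Together with Eq. (9), this gives

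$$\boxed{\;\frac{k_0^2}{\chi}\,N(k_0)\ \le\ M\ \le\ \kappa_*\Big[V_f+\gamma_0\,S\,T_*\tau_*\Big(\frac2t-3+t^2\Big)\Big].\;}\tag{22}$$

For $\tau_0\ge\tau_*$, the second term in the bracket is absent. For $\tau_0<\tau_*$, it decreases with $\tau_0$. A thermal yield above $\chi\kappa_*V_f/k_0^2$ therefore implies an upper limit on $\tau_0$.

In contrast to the lower limit, this requires that non-thermal photons be subtracted. We do not claim that Eq. (22) is optimal.

### 4.4 Comparison with data

The following numbers are estimates from published fits and representative bulk parameters. They are not confidence limits.

For the 10% most central Pb-Pb collisions at 158 AGeV, WA98 [5] fit the inclusive photon spectrum by $1570\,[7.35/(7.35+k)]^{37.2}$, with $k$ in GeV. We use this for $dN/dk\,dy$ in GeV$^{-1}$. It gives $F(3\ \mathrm{GeV})=2.57\times10^{-3}$ GeV$^2$, of which 18% comes from the extrapolation beyond 4 GeV.

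The measured excess over decay photons is about 20% at high $k$. We allow a quarter of all photons to be thermal, so that $F\le6.4\times10^{-4}$ GeV$^2$.

The mean overlap zone has an area of about 100 fm$^2$ and a perimeter of about 35 fm. For $\tau_1=1.5$ fm/$c$ this gives $A=160$ fm$^2$. The multiplicity $dN/dy\approx750$ corresponds to $S\approx3.6\,dN/dy=2700$.

Longitudinal acceleration, as in [4], means that the entropy per unit rapidity is initially larger. We therefore also list twice and three times this value, treating the midrapidity region as boost invariant at early times. In each row below, Eq. (17) already exceeds the allowed $F$ at the stated $x_0$.

| $S$ | $x_0$ | lower limit on $\tau_0$ [fm/$c$] |
|---|---|---|
| 2700 | 6.7 | 0.08 |
| 5400 | 8.1 | 0.3 |
| 8100 | 8.9 | 0.6 |

A factor of two in the rate or in the data changes these limits by about 30%. We obtain no upper limit from WA98, whose measured excess above 1.5 GeV is too small to test Eq. (22).

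For the 20% most central Au-Au collisions at $\sqrt{s_{NN}}=200$ GeV, we estimate $V_f$ from a blast wave. We take a radius $R_f\approx12$ fm, a surface flow rapidity near 1 and a temperature near 100 MeV [15].

At the radius $\rho R_f$, the hadron density is proportional to $\cosh\rho$ and the mean radial momentum is $h\sinh\rho$, where $h$ is the enthalpy per hadron. With 900 hadrons and $h\approx0.57$ GeV,

$$V_f\approx900\,h\,R_f\,\frac{\int_0^1d\rho\,\rho^2\sinh\rho\cosh\rho}{\int_0^1d\rho\,\rho\cosh\rho}=900\,h\,R_f\times0.60\approx1.9\times10^4 .$$

We choose $T_*=350$ MeV and $\kappa_*=2\times10^{-4}$ GeV$^2$, assuming that Eq. (21) also holds in the late hadronic stage. For $S\approx4400$, $\sigma\approx60$ fm$^{-2}$ and $\gamma_0=1$, we have $\tau_*\approx0.7$ fm/$c$, and Eq. (22) becomes

$$N(1\ \mathrm{GeV})\lesssim1.14+0.32\,\Big(\frac2t-3+t^2\Big).\tag{23}$$

The right side is about 1.3 for $\tau_0=0.2$ fm/$c$ and 1.5 for $\tau_0=0.1$ fm/$c$.

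PHENIX [16] find an excess over scaled p-p collisions of $N(1\ \mathrm{GeV})=1.50\pm0.23\pm0.35$. If this excess is thermal, its central value requires $\tau_0\lesssim0.1$ fm/$c$. For later equilibration, no choice of flow or profile within our assumptions can reproduce it.

The limit disappears one standard deviation below the central value, so these data do not establish it. The considerably lower yield reported by STAR [17] is compatible with the ceiling.

## 5 Comparison to other works

The lower limit of [4], $\tau_0=0.5$ fm/$c$ with an initial temperature of 370 MeV, corresponds to an entropy per area of about 53 fm$^{-2}$. For areas of 100 to 150 fm$^2$, this lies roughly between the last two rows of our table. A limit of this size thus survives when the homogeneous cylinder and its prescribed transverse acceleration are given up.

It does depend on the initial longitudinal compression. Without that, our limit is considerably weaker, and it admits the value 0.2 fm/$c$ used in [18]. Since Eq. (16) is optimal, the difference cannot be removed without further input, such as the profile in Eq. (18). The upper limit of 3 fm/$c$ in [4] does not follow from our assumptions and remains specific to that model.

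The photon spectrum of Bjorken flow has long been known [1, 2]. What is new in Eq. (16) is that this flow minimizes $F$ among all transverse evolutions.

Paquet and Bass [6] estimate the maximum temperature by neglecting transverse flow, and they support this approximation with hydrodynamic calculations. Paquet [8] finds a modest effect of flow for the Gubser solution. Equation (18) turns the approximation into a one-sided bound for the hard yield, with an explicit correction and without any restriction on the velocity. It makes no statement about the slope of the spectrum.

Shen et al. [3] showed that the inverse slope is strongly affected by flow and concluded that a dynamical model is needed to extract temperatures. Du and Heinz [9] separate flow from temperature by adding dilepton spectra, using a correlation established in model calculations. Equation (19) uses hadrons for this purpose and needs no calibration. The virial theorem is classical, but we are not aware of its earlier use to constrain photon emission.

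Garcia-Montero et al. [7] have calculated the pre-equilibrium yield in kinetic theory for a transversely homogeneous system. Such photons leave our lower limit intact, but they must be subtracted before Eq. (22) is applied. Viscous corrections after $\tau_0$ are not included here, so $\tau_0$ has the same meaning as in [4].

Finally, current models fall short of the PHENIX yield, which is one part of the unresolved direct photon puzzle [19]. Equation (22) quantifies how much any modification of the transverse expansion could gain. A yield established above this ceiling would call for a larger emissivity or for a non-thermal source.

## 6 Summary

Transverse flow acts on a thermal photon spectrum as a random rescaling of $k^2$ with mean $1+2u^2$. Combined with entropy and causality, this shows that uniform Bjorken flow gives the smallest weighted hard photon yield. The resulting lower limit on the equilibration time is optimal and independent of the transverse dynamics.

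Combined with momentum conservation, the same relation gives an exact sum rule between the second moment of the photon spectrum and the virial of the hadrons. The sum rule removes the blue shift, bounds the thermal yield from above, and limits $\tau_0$ from above when the yield is large enough.

With the data used here, the lower limit at the SPS ranges from about 0.1 to 0.6 fm/$c$, depending on the initial longitudinal compression. The PHENIX excess lies at or above the ceiling. More precise yields near 1 GeV and a dedicated determination of $V_f$ would make this a decisive test.
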